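\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\frk}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title{Plane Waves, Hidden Actions, and J-Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Meng showed that the conformal algebra of a simple euclidean Jordan algebra acts on the cone of semi-positive rank-one elements by explicit differential operators. These operators contain two constants, which the commutation relations determine uniquely. We give a short proof of this theorem. A single trace identity shows that the operators act on suitably weighted plane waves as the classical conformal vector fields, with a scalar twist, act on the wave vector. All the commutation relations follow at once. The same plane waves then give the two realizations of the minimal representation, on an $L^2$-space of the cone and on the bound states of the J-Kepler problem.
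\end{abstract}

\maketitle

\section{Introduction}

The point of this paper is that the hidden action behind the J-Kepler problems can be read off from one function. Let $V$ be a simple euclidean Jordan algebra of rank $\rho\ge2$ and degree $\delta$, with identity $e$. Let $\ms P$ be its {\bf Kepler cone}, whose points are the positive multiples of the primitive idempotents. The function is the weighted plane wave
$$
\Phi(a,x)=\ip ex^{-(\rho-2)\delta/4}\exp\big(i\ip ax\big),\qquad a\in V,\ x\in\ms P .
$$

In Ref.~\cite{Meng11}, Meng writes down differential operators on $\ms P$ that depend on two constants $A$ and $B$. His main theorem, Theorem 1 both there and here, says that they satisfy the commutation relations of the conformal algebra for exactly one pair $(A,B)$, and it gives that pair. His proof checks the relations one by one. It rests on an identity whose verification in a Jordan basis is omitted, and on two long computations in an appendix.

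The other known approach uses the {\bf Bessel operators} of H. Dib \cite{Dib}; see also Section XV.2 of Ref.~\cite{FK}. These live on all of $V$. The Fourier or Laplace transform turns them into twisted conformal vector fields \cite{ADO,Meng13,HKM}, which accounts for their commutation relations. The difficulty is then to prove that, for the right parameter, these second order operators are tangential to $\ms P$. Hilgert, Kobayashi and M\"ollers \cite{HKM} do this with zeta functions, and M\"ollers and Schwarz \cite{MS} with local coordinates on the orbits of the structure group. Both papers cover many more cases than we do. To deduce Theorem \ref{Main} from them, one must still match the Bessel operators with Meng's operators and prove the uniqueness of $A$ and $B$. The rank-two case has recently been revisited by Bernstein and Subag \cite{BS}.

We borrow the duality with vector fields from these works, but run the argument in the opposite direction. Meng's operators are built from vector fields tangent to $\ms P$, so no tangency theorem is needed. It is enough to apply {\it one} second order operator to $\Phi$, and the trace identity in Lemma \ref{LemTrace} does this in a few lines, producing $A$ and $B$ on the way. This step is our contribution. The proof uses no local expansion, no integration and no classification, and only definitions are taken from Ref.~\cite{Meng11}.

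\vskip 10pt
The paper is arranged as follows. Section \ref{S:JA} fixes notation and proves the trace identity. Section \ref{S:TKK} rederives the classical realization of the conformal algebra. In section \ref{S:KC} we evaluate a Casimir operator on the Kepler cone, and in section \ref{S:HA} we state and prove the main theorem. Section \ref{S:SA} is not needed for that proof. It shows that $\Phi$ also yields Meng's two applications (his Theorems 4 and 5), with no use of Laguerre polynomials.

\section{Euclidean Jordan Algebras}\label{S:JA}

We write $L_u$ for the multiplication by $u\in V$, $\tr$ for the Jordan trace, and $\Tr$ for the trace of an endomorphism. We put
$$
\ip uv=\frac1\rho\tr(uv),\qquad S_{uv}=[L_u,L_v]+L_{uv},\qquad \{uvw\}=S_{uv}w .
$$
The following textbook facts \cite{FK} are all that we need.
\begin{itemize}
\item $L_u$ is self-adjoint and $[L_u,L_v]$ is a derivation. A derivation $D$ is skew-adjoint, kills $e$, and satisfies $[D,L_u]=L_{Du}$.

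\item $\{uvw\}=\{wvu\}$, the adjoint of $S_{uv}$ is $S_{vu}$, and
\begin{equation}\label{JTP}
[S_{uv},S_{zw}]=S_{\{uvz\}w}-S_{z\{vuw\}} .
\end{equation}

\item Each $a\in V$ equals $\sum_j a_jc_j$ for some Jordan frame $c_1,\dots,c_\rho$, and $\tr c_j=1$. The space $V$ is the orthogonal sum of the lines $\bb Rc_j$ and the Peirce spaces $V_{jk}$ ($j<k$), each $V_{jk}$ having dimension $\delta$. On these summands $L_a$ is the scalar $a_j$ and $(a_j+a_k)/2$ respectively.

\item The identity component of the compact group $\mr{Aut}(V)$ is transitive on the primitive idempotents.
\end{itemize}

Throughout, we abbreviate
\begin{equation}\label{const}
s=\frac{(\rho-2)\delta}4,\qquad \mu=\frac{\rho\delta}4,\qquad
A_0=\frac2{\rho^2(1+s)},\qquad B_0=s(s+2\mu-1).
\end{equation}
Note that $(\rho-1)\delta=2s+2\mu$. Summing the squares of the eigenvalues of $L_a$ gives $\Tr L_a^2=(1+s)\tr(a^2)+\frac\delta4(\tr a)^2$. After polarization,
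\begin{equation}\label{trace}
\Tr(L_aL_b)=\rho(1+s)\ip ab+\rho\mu\ip ae\ip be .
\end{equation}

Fix an orthonormal basis $\{e_\alpha\}$ of $V$ and let $D_{\alpha\beta}=[L_{e_\alpha},L_{e_\beta}]$. The next lemma is a Jordan form of a Casimir computation familiar from symmetric spaces.

\begin{Lem}\label{LemTrace}
For $a,b\in V$,
$$
\fbox{$\displaystyle A_0\sum_{\alpha,\beta}\ip{D_{\alpha\beta}a}b\,D_{\alpha\beta}=-\frac2\rho\,[L_a,L_b]$.}
$$
\end{Lem}

\begin{proof}
The number $\ip{[L_a,L_b]p}q=\ip{bp}{aq}-\ip{ap}{bq}$ is unchanged when the pairs $(a,b)$ and $(p,q)$ are exchanged. So, with $D=[L_a,L_b]$,
\begin{align*}
\sum_{\alpha,\beta}\ip{D_{\alpha\beta}a}b\ip{D_{\alpha\beta}p}q
&=\sum_{\alpha,\beta}\ip{De_\alpha}{e_\beta}\ip{[L_p,L_q]e_\alpha}{e_\beta}\\
&=-\Tr(D[L_p,L_q])=-\Tr([D,L_p]L_q)=-\Tr(L_{Dp}L_q).
\end{align*}
Since $\ip{Dp}e=0$, Eq.~(\ref{trace}) evaluates this as $-\rho(1+s)\ip{Dp}q$.
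\end{proof}

\section{The Conformal Algebra}\label{S:TKK}

The {\bf conformal algebra} $\frk{co}$ is spanned by the $S_{uv}$ and two copies $\{X_u\}$, $\{Y_v\}$ of $V$. Its bracket is given by the Tits-Kantor-Koecher (TKK) relations
\begin{equation}\label{TKK}
\begin{gathered}
{[X_u,X_v]}=0,\qquad [Y_u,Y_v]=0,\qquad [X_u,Y_v]=-2S_{uv},\\
[S_{uv},X_z]=X_{\{uvz\}},\qquad [S_{uv},Y_z]=-Y_{\{vuz\}},\\
[S_{uv},S_{zw}]=S_{\{uvz\}w}-S_{z\{vuw\}}.
\end{gathered}
\end{equation}

Let $a$ be the variable in $V$. For a vector field $\xi$: $V\to V$, let $\partial_\xi$ be the derivative in $a$ along $\xi$. The following realization goes back to Koecher \cite{Koecher}, and this twisted form of it appears in Ref.~\cite{Meng13}. We include the proof for completeness.

\begin{Prop}\label{PropVF}
The operators
$$
X_u^\sharp=\partial_{\{aua\}}+2\mu\ip ua,\qquad
S_{uv}^\sharp=\partial_{\{vua\}}+\mu\ip uv,\qquad
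Y_v^\sharp=\partial_v
$$
satisfy the relations (\ref{TKK}).
\end{Prop}

\begin{proof}
Consider first the vector fields $\mathsf X_u=\{aua\}$, $\mathsf S_{uv}=\{vua\}$, $\mathsf Y_v=v$, with bracket $[\xi,\eta]=\partial_\xi\eta-\partial_\eta\xi$. The three relations with a $\mathsf Y$ on the left side are immediate. The one for $[\mathsf S_{uv},\mathsf S_{zw}]$ is the adjoint of Eq.~(\ref{JTP}). Applying Eq.~(\ref{JTP}) for $[S_{vu},S_{az}]$ to $a$ gives
$$
[\mathsf S_{uv},\mathsf X_z]=2\{\{vua\}za\}-\{vu\{aza\}\}=\{a\{uvz\}a\}=\mathsf X_{\{uvz\}} .
$$
The Jacobi identity now gives $[[\mathsf X_u,\mathsf X_v],\mathsf Y_w]=2\mathsf X_{\{vwu\}}-2\mathsf X_{\{uwv\}}=0$ for every $w$. Thus the homogeneous cubic field $[\mathsf X_u,\mathsf X_v]$ is constant, hence zero.

By Eq.~(\ref{trace}), $\Tr S_{uv}=\Tr L_{uv}=\dim V\cdot\ip uv$. So our operators are the images of these fields under $\xi\mapsto\partial_\xi+\frac\mu{\dim V}\operatorname{div}\xi$. This map preserves brackets, because $\operatorname{div}[\xi,\eta]=\partial_\xi\operatorname{div}\eta-\partial_\eta\operatorname{div}\xi$.
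\end{proof}

\section{Kepler Cones}\label{S:KC}

The Kepler cone is the connected submanifold
$$
\ms P=\{x\in V\mid x^2=(\tr x)\,x,\ \tr x>0\}.
$$
Write $x_a=\ip ax$ and $r=\ip ex$. A point of $\ms P$ has the form $x=\rho r\,c$ with $c$ a primitive idempotent. The eigenvalues of $L_c$ are $1$, $\frac12$, $0$, and the first eigenspace is $\bb Rc$. Hence $2L_c^2-L_c$ is the orthogonal projection onto $\bb Rc$, and on $\ms P$ we have
\begin{equation}\label{cone}
x^2=\rho r\,x,\qquad (2L_x^2-L_{x^2})a=\rho\,x_a\,x .
\end{equation}

For $T\in\mr{End}(V)$, let $\hat T$ be the vector field $x\mapsto -Tx$. Then $T\mapsto\hat T$ preserves brackets. From $L_c=(2L_c^2-L_c)+2(L_c-L_c^2)$ we get
\begin{equation}\label{tangent}
ux=\rho\ip uc\,x+2[L_u,L_c]x\qquad\text{at }x=\rho r\,c .
\end{equation}
Dilations and automorphisms preserve $\ms P$, so $\hat L_u$ is tangent to $\ms P$. In particular,
$$
C:=A_0\sum_{\alpha,\beta}[\hat L_{e_\alpha},\hat L_{e_\beta}]^2=A_0\sum_{\alpha,\beta}\hat D_{\alpha\beta}^2
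$$
is a differential operator on $\ms P$. It commutes with multiplication by functions of $r$.

\begin{Lem}\label{LemC}
Let $a\in V$ and $Q_a=r\,x_{a^2}-x_a^2$. For any smooth function $f$ of one variable, we have on $\ms P$
$$
\fbox{$C\big(f(x_a)\big)=Q_a\,f''(x_a)-2\mu\big(x_a-r\ip ae\big)f'(x_a)$.}
$$
Moreover, $[[C,x_a],x_a]=2Q_a$, and $Q_a\not\equiv0$ for some $a$.
\end{Lem}

\begin{proof}
For skew-adjoint $D$ we have $\hat D^2f(x_a)=\ip{Da}x^2f''+\ip{D^2a}xf'$ and $[[\hat D^2,x_a],x_a]=2\ip{Da}x^2$. By Lemma \ref{LemTrace} and Eq.~(\ref{cone}),
\begin{align*}
A_0\sum_{\alpha,\beta}\ip{D_{\alpha\beta}a}x^2
&=-\frac2\rho\ip{[L_a,L_x]a}x\\
&=\frac1\rho\Big(\ip{a^2}{x^2}-\ip{(2L_x^2-L_{x^2})a}a\Big)=Q_a .
\end{align*}
Next expand $D_{\alpha\beta}a$ in the basis $\{e_\gamma\}$. By Lemma \ref{LemTrace} and Eq.~(\ref{trace}),
\begin{align*}
A_0\sum_{\alpha,\beta}\ip{D_{\alpha\beta}^2a}x
&=-\frac2\rho\sum_\gamma\ip{[L_a,L_{e_\gamma}]e_\gamma}x\\
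&=\frac2\rho\Big(\Tr(L_aL_x)-\Tr L_{ax}\Big)=-2\mu\big(x_a-r\ip ae\big).
\end{align*}
Finally, $\rho\ge2$ lets us take $0\ne a\in V_{12}$, and then $Q_a(c_1)=\ip aa/(2\rho)>0$.
\end{proof}

\section{The Hidden Action}\label{S:HA}

Given constants $A$ and $B$, Meng's operators on $\ms P$ are
\begin{gather*}
\tilde L_u=\hat L_u-s\,\frac{x_u}r-\mu\ip ue,\\
X=-\frac1r\Big(\hat L_e^2-\big((\rho-1)\delta-1\big)\hat L_e+A\sum_{\alpha,\beta}[\hat L_{e_\alpha},\hat L_{e_\beta}]^2+B\Big),\\
\tilde S_{uv}=[\tilde L_u,\tilde L_v]+\tilde L_{uv},\qquad
\tilde X_u=-i[\tilde L_u,X],\qquad \tilde Y_v=-i\,x_v .
\end{gather*}
Let $\vartheta=-\hat L_e$ be the Euler field. The operators $\tilde L_u$ and $X$ are homogeneous of degrees $0$ and $-1$. So, whatever $A$ and $B$ are,
\begin{equation}\label{homog}
\tilde S_{ue}=\tilde S_{eu}=\tilde L_u,\qquad \tilde X_e=-iX,\qquad \tilde X_u=[\tilde L_u,\tilde X_e].
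\end{equation}

\begin{Thm}[Meng]\label{Main}
Let $V$ be a simple euclidean Jordan algebra of rank $\rho\ge2$ and degree $\delta$. The differential operators $\tilde S_{uv}$, $\tilde X_u$, $\tilde Y_v$ on $\ms P$ satisfy the TKK relations (\ref{TKK}) if and only if
$$
A=\frac{2/\rho^2}{1+\frac\delta4(\rho-2)},\qquad
B=\frac\delta8(\rho-2)\left(\Big(\frac{3\rho}2-1\Big)\delta-2\right).
$$
\end{Thm}

\begin{proof}
The two values are $A_0$ and $B_0$. We take $(A,B)=(A_0,B_0)$ in the first two steps, and put $\Phi(a,x)=r^{-s}\exp(ix_a)$. Note that $\partial_\xi\Phi=ix_\xi\Phi$. For a differential operator $T$ in $x\in\ms P$ and a differential operator $U$ in $a\in V$, write $T\sim U$ if $T\Phi=-U\Phi$.

\vskip 6pt
\underline{Step one}. We show that $\tilde Y_v\sim Y_v^\sharp$, $\tilde L_u\sim S_{ue}^\sharp$ and $\tilde X_e\sim X_e^\sharp$.

The first is clear. The second holds because $\hat L_u\Phi=(s\,x_u/r-ix_{ua})\Phi$. For the third, the value of $B_0$ gives the factorization
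$$
-rX=(\vartheta+s)(\vartheta+s+2\mu-1)+C,
$$
that is,
\begin{equation}\label{conj}
r^sXr^{-s}=-\frac1r\big(\vartheta(\vartheta-1)+2\mu\vartheta+C\big).
\end{equation}
The first two terms in the bracket send $f(x_a)$ to $x_a^2f''+2\mu x_af'$. Adding Lemma \ref{LemC}, we get
$$
r^sXr^{-s}f(x_a)=-x_{a^2}f''(x_a)-2\mu\ip aef'(x_a).
$$
For $f(t)=\exp(it)$ this reads $-iX\Phi=-(ix_{a^2}+2\mu\ip ae)\Phi=-X_e^\sharp\Phi$.

\vskip 6pt
\underline{Step two}. We transfer the relations from $a$ to $x$.

Operators in $a$ commute with operators in $x$. So if $T_1\sim U_1$ and $T_2\sim U_2$, then $T_1T_2\Phi=U_2U_1\Phi$, and therefore $[T_1,T_2]\sim[U_1,U_2]$. Now $X_u^\sharp=[S_{ue}^\sharp,X_e^\sharp]$ and $S_{uv}^\sharp=[S_{ue}^\sharp,S_{ve}^\sharp]+S_{(uv)e}^\sharp$, so step one gives
\begin{equation}\label{dual}
\fbox{$\tilde O\,\Phi=-O^\sharp\,\Phi$\quad for $O=X_u,\ S_{uv},\ Y_v$.}
\end{equation}
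Let $T$ be the difference of the two sides of a TKK relation for the operators $\tilde O$. Proposition \ref{PropVF} shows that $T\Phi=0$. Differentiating in $a$ at $a=0$, we see that $Tr^{-s}$ kills every polynomial. Near any point of $\ms P$, some of the linear coordinates of $V$ form a chart. Hence $T=0$.

\vskip 6pt
\underline{Step three}. We prove uniqueness.

Suppose that $(A,B)$ also gives the TKK relations. The two operators $X$ differ by
$$
Z=-\frac1r\big((A/A_0-1)C+B-B_0\big),
$$
while $\tilde S_{uv}$ and $\tilde Y_v$ are the same for both. Choose $a$ with $Q_a\not\equiv0$. Subtracting the two versions of $[\tilde X_e,\tilde Y_a]=-2\tilde L_a$ gives $[Z,x_a]=0$. Since $[[C,x_a],x_a]=2Q_a$, this forces $A=A_0$, so $Z=(B_0-B)/r$. Subtracting the two versions of $[\tilde L_a,\tilde X_a]=\tilde X_{a^2}$ then gives
$$
0=[\tilde L_a,[\tilde L_a,Z]]-[\tilde L_{a^2},Z]
=(B_0-B)(\hat L_a^2-\hat L_{a^2})\Big(\frac1r\Big)=2(B-B_0)\frac{Q_a}{r^3}.
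$$
Hence $B=B_0$.
\end{proof}

\begin{rmk}
Let $\nabla$ be the gradient on $V$. By Eq.~(\ref{dual}), the operator $r^s\tilde X_ur^{-s}$ agrees on $\ms P$ with the Bessel operator $i\ip x{\{\nabla u\nabla\}}+2i\mu\ip u\nabla$ on plane waves, hence on all smooth functions on $V$. So the tangency of these Bessel operators to $\ms P$ is a consequence of our proof.
\end{rmk}

\section{Symmetry Analysis of the J-Kepler Problems}\label{S:SA}

From now on $(A,B)=(A_0,B_0)$. The $L^2$-model below goes back to Vergne and Rossi \cite{VR}, and its $K$-types are described by homogeneous polynomials in Refs.~\cite{Meng13,HKMO}. The passage to bound states by dilations is that of Barut and Kleinert \cite{BK}.

\subsection{The Hamiltonian}
Let $\bb P=\{x\in\ms P\mid\tr x=\sqrt{2\rho}\}$, with the metric induced from the euclidean metric $ds_E^2$ of $V$. Write $x=r\sqrt{\rho/2}\,\omega$ with $\omega\in\bb P$. Then the {\bf Kepler metric} $\frac2\rho ds^2_E-dr^2$ on $\ms P$ becomes $dr^2+r^2ds^2_{\bb P}$. Let $\Delta$ and $\mr{vol}$ be its Laplace operator and volume form.

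By the equation $c^2=c$ and Eq.~(\ref{tangent}), the tangent space of $\bb P$ at $\sqrt{2\rho}\,c$ is the $\frac12$-eigenspace of $L_c$, of dimension $(\rho-1)\delta$. So the gradient of $x_a$ on $\bb P$ has squared length $4\ip{(L_c-L_c^2)a}a=Q_a$. Thus $C$ and $\Delta_{\bb P}$ have the same principal symbol. Both kill constants, and both are symmetric because the $\hat D_{\alpha\beta}$ are Killing fields. Their difference is a symmetric real vector field, hence zero. It follows that $X=-r\Delta-B/r$, so the hamiltonian of the {\bf J-Kepler problem} is
$$
\hat h:=-\frac12\Delta-\frac B{2r^2}-\frac1r=\frac1r\Big(\frac X2-1\Big).
$$

Let $(\,,\,)$ be the inner product of $L^2:=L^2(\ms P,\frac1r\mr{vol})$. Call a smooth function $f=r^{-s}\phi$ {\it tame} if $Xf\in L^2$ and the following hold uniformly in $\omega$: as $r\to0$, $\phi$ is bounded and $r^{2\mu}\partial_r\phi\to0$; as $r\to\infty$, $\phi$ and $\partial_r\phi$ decay exponentially. For $f_j=r^{-s}\phi_j$, the boundary term of Green's formula at radius $r$ is $r^{2\mu}\int_{\bb P}(\bar\phi_1\partial_r\phi_2-\phi_2\partial_r\bar\phi_1)$. Hence
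\begin{equation}\label{Green}
(Xf_1,f_2)=(f_1,Xf_2)\qquad\text{for tame }f_1,f_2 .
\end{equation}

\subsection{The $L^2$-model}
We recall the terms of the statement. The Cartan involution $\theta$ of $\frk{co}$ exchanges $X_u$ with $Y_u$ and sends $S_{uv}$ to $-S_{vu}$. Its fixed algebra $\frk u$ is spanned by the $[L_u,L_v]$ and the $X_u+Y_u$, and $X_e+Y_e$ is central in $\frk u$. Let $\mr{Co}$ be the simply connected group of $\frk{co}$, and $K$ the subgroup corresponding to $\frk u$. The non-compact negative root spaces are spanned by the elements $E_u^-=\frac i2(X_u-Y_u)+L_u$. The fundamental weight $\lambda_0$ of the non-compact simple root is given by the character of $\frk u$ that vanishes on derivations and sends $i(X_u+Y_u)$ to $\tr u$.

Let $\mathcal R_I$ consist of the restrictions to $\ms P$ of the complex homogeneous polynomials of degree $I$, with $\mathcal R_{-1}=0$. Put
$$
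\psi_0=r^{-s}\exp(-r),\qquad \tilde{\mathcal H}=\psi_0\bigoplus_{I\ge0}\mathcal R_I,\qquad
N=\frac i2(\tilde X_e+\tilde Y_e)=\frac12(X+r).
$$
The operator $\tilde H_0$ of Ref.~\cite{Meng11} is $-N$.

\begin{Thm}[Meng]\label{ThmL2}
1) The hidden action makes $\tilde{\mathcal H}\subset L^2$ an irreducible unitary lowest weight $(\frk{co},K)$-module of lowest weight $\frac\delta2\lambda_0$.

2) It is the space of $K$-finite vectors of an irreducible unitary representation of $\mr{Co}$ on $L^2$.

3) $\tilde{\mathcal H}=\bigoplus_{I\ge0}\tilde{\ms H}_I$, where $\tilde{\ms H}_I$ is the eigenspace of $N$ for the eigenvalue $I+\mu$. The $\tilde{\ms H}_I$ are irreducible and pairwise inequivalent under $K$.
\end{Thm}

\begin{proof}
Eq.~(\ref{dual}) extends holomorphically to complex $a$. Put $a=ie+b$, so that $\Phi=\psi_0\exp(ix_b)$. The Taylor coefficients of $\Phi$ in $b$ span $\tilde{\mathcal H}$, so $\tilde{\mathcal H}$ is invariant. Its elements are tame, so $\tilde X_e$ and the $\tilde Y_v$ are skew-symmetric on it. Since $X_e$ and the $Y_v$ generate $\frk{co}$, the module is unitary.

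In the variable $b$, Eq.~(\ref{dual}) gives
$$
\frac i2(\tilde X_u+\tilde Y_u)\Phi=\big(\partial_{ub}+\mu\ip ue\big)\Phi-\frac i2\big(\partial_{\{bub\}}+2\mu\ip ub\big)\Phi .
$$
Comparing the terms of degree $I$ in $b$, we obtain
\begin{equation}\label{triang}
\frac i2(\tilde X_u+\tilde Y_u)(\psi_0p)\in\psi_0\big(\mu\ip ue\,p-\hat L_up+\mathcal R_{I-1}\big),\qquad p\in\mathcal R_I .
\end{equation}
For $u=e$, this says that $N$ is triangular with distinct diagonal blocks $I+\mu$. So $\tilde{\mathcal H}=\bigoplus\tilde{\ms H}_I$, and taking the top degree term identifies $\tilde{\ms H}_I$ with $\mathcal R_I$. The $\tilde{\ms H}_I$ are $\frk u$-modules, and $N$ tells them apart.

Suppose that $\tilde{\ms H}_I$ is reducible. By unitarity and Eq.~(\ref{triang}), $\mathcal R_I=W_1\oplus W_2$ with both summands nonzero and invariant under all $\hat L_u$. Take $0\ne p_j\in W_j$. Since $\ms P$ is connected and real analytic, some primitive idempotent $c$ has $p_1(c)p_2(c)\ne0$. The function $p_j\circ\exp(tL_{c-e})$ lies in $W_j$, and tends to $p_j(c)(\rho x_c)^I$ as $t\to\infty$. So $x_c^I\in W_1\cap W_2$, a contradiction.

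Eq.~(\ref{triang}) with $I=0$ shows that $\frk u$ acts on $\psi_0$ by $\frac\delta2\lambda_0$. Also $\tilde E_u^-\psi_0=0$, because $[N,\tilde E_u^-]=-\tilde E_u^-$. The vector $\psi_0$ spans $\tilde{\ms H}_0$ and is cyclic for the $\tilde Y_v$. A submodule is graded by $N$, so either it or its orthogonal complement contains $\psi_0$. The module is therefore irreducible.

Let $f\in L^2$ be orthogonal to $\tilde{\mathcal H}$. Since $\ip xx=\rho r^2$ on $\ms P$, the Fourier transform of the finite measure $\bar f\psi_0\frac1r\mr{vol}$ on $V$ is holomorphic for $|\mr{Im}\,b|<\rho^{-1/2}$. All its derivatives vanish at $0$, so $f=0$. Thus $\tilde{\mathcal H}$ is dense.

Finally we use Nelson's theorem \cite[Theorem 5]{Nelson}: a representation by skew-symmetric operators on a dense invariant domain integrates to the simply connected group if $\sum\tilde O_j^2$ is essentially self-adjoint for a basis $\{O_j\}$. Take a basis orthonormal for $-\kappa(\cdot,\theta\,\cdot)$, where $\kappa$ is the Killing form. Then $\sum\tilde O_j^2$ commutes with $N$ and preserves each finite dimensional space $\tilde{\ms H}_I$, so the theorem applies. The eigenspaces of the closure of $N$ are the $\tilde{\ms H}_I$. Hence the $K$-finite vectors form $\tilde{\mathcal H}$, and the argument with $\psi_0$ again gives irreducibility.
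\end{proof}

Following Ref.~\cite{Meng11}, we call this the {\bf minimal representation}. For its relation to the Joseph ideal, see Theorem B of Ref.~\cite{HKM}.

\subsection{Bound states}
A {\bf bound state} of energy $E\in\bb R$ is a nonzero smooth function $\psi\in L^2(\ms P,\mr{vol})$ such that $\hat h\psi=E\psi$ and $r^s\psi$ is bounded near $r=0$. Ref.~\cite{Meng11} states no condition at $r=0$, but one is necessary: for the hydrogen atom, every $E<0$ admits a square integrable solution on $\bb R^3\setminus\{0\}$. Let $\ms H$ be the closed span of the bound states.

\begin{Thm}[Meng]\label{ThmKepler}
1) The energies of the bound states are $E_I=-\frac{1/2}{(I+\rho\delta/4)^2}$, $I=0,1,2,\dots$

2) $\ms H$ carries the minimal representation of $\mr{Co}$.

3) The $K$-types of this representation are the energy eigenspaces, each occurring once.
\end{Thm}

\begin{proof}
Let $n>0$ and $\psi(x)=\tilde\psi(x/n)$. Since $X$ has degree $-1$, the equation $N\tilde\psi=n\tilde\psi$ is equivalent to $\hat h\psi=-\psi/(2n^2)$. So dilating $\tilde{\ms H}_I$ by $n=I+\mu$ gives a space $\ms H_I$ of tame bound states of energy $E_I$.

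Conversely, let $\psi$ be a bound state of energy $E$. Expand it in eigenfunctions of $\Delta_{\bb P}$, and let $r^{-s}\phi(r)\eta(\omega)$ be a nonzero component, with $\Delta_{\bb P}\eta=-\gamma\eta$ and $\gamma\ge0$. By Eq.~(\ref{conj}),
$$
\phi''+\frac{2\mu}r\phi'+\Big(2E+\frac2r-\frac\gamma{r^2}\Big)\phi=0,\qquad \int_0^\infty|\phi|^2r^{2\mu}\,dr<\infty .
$$
Thus $r^\mu\phi$ solves the radial Coulomb equation. By the classical asymptotics of that equation \cite[Chapters 10, 13, 33]{NIST}, a nonzero solution is square integrable at infinity only if $E<0$, and it then decays exponentially together with its derivative. Write $E=-1/(2n^2)$. At $r=0$ the indicial equation is $k(k+2\mu-1)=\gamma$, with $2\mu\ge1$. So a bounded solution is $r^k$ times an analytic function, where $k\ge0$ is the larger root. The component, dilated back, is therefore a tame solution of $Nf=nf$. By Eq.~(\ref{Green}), it is orthogonal to every $\tilde{\ms H}_J$ with $J+\mu\ne n$. As $\tilde{\mathcal H}$ is dense, $n=I+\mu$ for some $I$, and all the components of $\psi$ lie in the finite dimensional space $\ms H_I$. Hence $\psi\in\ms H_I$.

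Eq.~(\ref{Green}) and $X\psi=(2+2Er)\psi$ show that the $\ms H_I$ are mutually orthogonal in $L^2(\ms P,\mr{vol})$. For $\tilde\psi\in\tilde{\ms H}_I$, the operator $[\tilde L_e,N]=N-r$ has expectation zero, so $(\tilde\psi,r\tilde\psi)=n(\tilde\psi,\tilde\psi)$. Consequently
$$
\int_{\ms P}|\psi|^2\,\mr{vol}=n^{(\rho-1)\delta+1}(\tilde\psi,r\tilde\psi)=n^{(\rho-1)\delta+2}(\tilde\psi,\tilde\psi).
$$
The maps $\psi\mapsto n^{1+(\rho-1)\delta/2}\tilde\psi$ from $\ms H_I$ to $\tilde{\ms H}_I$ thus combine into a unitary map from $\ms H$ onto $L^2$. Parts 2) and 3) now follow from Theorem \ref{ThmL2}.
\end{proof}

\end{document}
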